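\documentclass[12pt]{amsart}

\usepackage{amsmath,amssymb}
\usepackage{fullpage}
\usepackage[colorlinks,citecolor=red,linkcolor=blue,urlcolor=red]{hyperref}

\numberwithin{equation}{section}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}

\newcommand{\bB}{\mathbb{B}}
\newcommand{\bC}{\mathbb{C}}
\newcommand{\bR}{\mathbb{R}}
\newcommand{\cG}{\mathcal{G}}
\newcommand{\cH}{\mathcal{H}}
\newcommand{\cK}{\mathcal{K}}
\newcommand{\fV}{\mathfrak{V}}
\newcommand{\fW}{\mathfrak{W}}
\newcommand{\tV}{\widetilde{\mathfrak{V}}}
\newcommand{\tW}{\widetilde{\mathfrak{W}}}
\newcommand{\tB}{\widetilde{\mathbb{B}}}

\begin{document}

\title{An elementary proof of the classification of noncommutative function algebras}
\author{Claude}
\date{Autonomous unpublished manuscript}

\subjclass[2020]{46L52, 47L55, 47A13, 32M05}
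\keywords{Noncommutative function algebra, noncommutative operator ball, similarity envelope, two-circle trick}

\begin{abstract}
Scherer, Shalit, Shamovich and Suryawanshi recently classified the algebras $H^\infty(\fV)$ and $A(\fV)$ of noncommutative (NC) functions on subvarieties of NC operator balls, up to bounded and completely bounded isomorphism. The invariant is the similarity envelope of $\fV$ up to bi-Lipschitz NC bijections, and for homogeneous varieties linear bijections suffice. We give a short proof of this classification in its full generality. The central step is to produce a bijection that fixes the origin. It previously rested on the structure theory of Lie groups, and we carry it out with the maximum principle, the inverse function theorem and Cauchy's estimates. A single separation argument replaces the theory of the operator space spectral radius. The rigidity of NC ball algebras follows by evaluation at one explicit point.
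\end{abstract}

\maketitle

\section{Introduction}

An algebra of functions tends to remember the space on which it lives. The usual way to prove this is to recover the points of the space as representations, so that an isomorphism of algebras becomes a change of variables. When the space is a cone one hopes for more, namely a \emph{linear} change of variables. Differentiating at the vertex gives such a map, provided that vertex is sent to vertex. An arbitrary isomorphism need not do this, and the main difficulty is to find one that does.

This paper concerns the algebra $H^\infty(\fV)$ of bounded NC functions on a subvariety $\fV$ of the unit ball $\bB_E$ of a finite-dimensional operator space $E$, and the closure $A(\fV)$ of the polynomials in it. For subvarieties of the row ball these algebras were classified by Salomon, Shalit and Shamovich \cite{SSS1,SSS2}. For general balls, Sampat and Shalit \cite{SS1,SS2} treated completely isometric isomorphisms. Bounded and completely bounded isomorphisms were then settled by Scherer, Shalit, Shamovich and Suryawanshi \cite{SSSS}. They proved that the weak-$*$ homeomorphic isomorphisms $H^\infty(\fV)\to H^\infty(\fW)$ come from bi-Lipschitz NC biholomorphisms between the similarity envelopes $\tW$ and $\tV$. For homogeneous varieties they proved that the following are equivalent, and likewise in the completely bounded category:
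\begin{enumerate}
\item there is a bounded isomorphism of $A(\fV)$ onto $A(\fW)$;
\item some NC biholomorphism $\tW\to\tV$ is bi-Lipschitz;
\item some linear map restricts to a bi-Lipschitz bijection $\tW\to\tV$.
\end{enumerate}
Our aim is a simpler proof of these results, which appear below as Theorems \ref{thm:basic} and \ref{thm:main}. No result of \cite{SSSS} is assumed. From NC function theory we use only the three background facts listed in Section \ref{sec:prelim}, which \cite{SSSS} uses as well.

The main simplification concerns the vertex. In Euclidean balls it is handled by the disc trick \cite{ShSo,DRS,HS}. In other balls the disc trick is unavailable, and \cite{SS1} appeals to the Lie theoretic work of Braun, Kaup and Upmeier \cite{KU,BKU}. In \cite{SSSS} one first passes to a linear slice by repeatedly taking singular loci, and then applies the two-circle trick \cite[Lemma 5.1]{SSSS}. The proof of that lemma combines four substantial theorems: Cartan's theorem that the automorphisms of a bounded domain form a Lie group, Yamabe's theorem on path-connected subgroups, the conjugacy of maximal compact subgroups, and the fixed point theorem for compact groups acting on convex domains. Lemma \ref{lem:origin} below uses none of these, and it works directly on the singular varieties. Its proof records the dimension of the space of velocities of all conjugates of the rotation group, and applies the maximum principle to the minors that detect this dimension.

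The second simplification concerns the recognition of points of the similarity envelope. In \cite{SSSS} this is done with the spectral radius of \cite{ShSh}, whose theory involves Haagerup tensor products, Paulsen's similarity theorem and Vesentini's subharmonicity theorem. We use one test for similarity, Lemma \ref{lem:test}, which is proved from the Hahn--Banach theorem in Section \ref{sec:reps}. In Section \ref{sec:class} it shows that isomorphisms induce maps, and in Section \ref{sec:linear} it shows that the linear part of such a map has the right range. In Section \ref{sec:rigid} we deduce the rigidity theorem of \cite{SSSS} for full balls.

Several ideas are borrowed. The overall plan (represent, move the origin by rotations, differentiate) is that of \cite{SSS2,SSSS}, and so is Lemma \ref{lem:lip}. That the orbit of the origin should be a linear slice is the insight of \cite{KU,BKU}, and studying an orbit through transported vector fields is familiar from Sussmann's orbit theorem \cite{Sus}. Lemma \ref{lem:test} is a form of the similarity theorem of \cite{ShSh}. Its proof follows the pattern of Agler's cone separation argument \cite{Ag}; compare also \cite{BGtH}. Testing weak-$*$ continuity on homogeneous polynomials is suggested in \cite[Remark 3.3]{SSSS}. We do not reprove the two-circle trick for arbitrary compact connected groups, nor the description in \cite{SSSS} of representations over the boundary, since the classification needs neither.

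\subsection*{AI disclosure} The arguments and the text of this paper were produced by an AI system.

\section{Preliminaries}\label{sec:prelim}

\subsection{Operator balls, varieties and their algebras}

Throughout, $E$ and $F$ are operator space structures on $\bC^d$ and $\bC^e$. We realize $E$ by linearly independent operators $Q_1,\dots,Q_d\in B(\cH)$, and put
\[
\|X\|_E=\Big\|\sum_j X_j\otimes Q_j\Big\| \quad (X\in M_n^d),
\qquad
\bB_E=\bigcup_{n\ge1}\{X\in M_n^d:\|X\|_E<1\}.
\]
For a set $\Omega$ of matrix tuples, $\Omega(n)$ consists of its $n\times n$ tuples. Its \emph{similarity envelope} $\widetilde\Omega$ consists of all $S^{-1}XS=(S^{-1}X_jS)_j$ with $X\in\Omega$ and $S$ invertible. An \emph{NC function}, or \emph{NC map} when its values are tuples, preserves matrix sizes and respects direct sums and similarities. It extends uniquely to the similarity envelope of its domain by $f(S^{-1}XS)=S^{-1}f(X)S$, and we keep the same letter for the extension. A linear map $L\colon\bC^e\to\bC^d$ acts on $M_n^e=M_n\otimes\bC^e$ as $I\otimes L$. Polynomials are always free polynomials in the coordinate functions $Z=(Z_j)_j$.

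A \emph{variety} $\fV\subseteq\bB_E$ is the common zero set, assumed nonempty, of a family of bounded NC functions on $\bB_E$. Thus $\tV$ is the zero set of the same functions in $\tB_E$, and $\tV\cap\bB_E=\fV$. The variety is \emph{homogeneous} if it can be defined by homogeneous polynomials. In that case $zX\in\fV$ whenever $X\in\fV$, $z\in\bC$ and $\|zX\|_E<1$. The letter $\fW$ always denotes a variety in $\bB_F$.

The algebra $H^\infty(\fV)$ of bounded NC functions on $\fV$ is normed, at all matrix levels, by $\|f\|_\fV=\sup_{X\in\fV}\|f(X)\|$. The closure of the polynomials in it is $A(\fV)$. We fix $\kappa\in\{b,cb\}$, where $\|\cdot\|_b$ is the operator norm and $\|\cdot\|_{cb}$ is the completely bounded norm. A \emph{$\kappa$-isomorphism} is an algebra isomorphism $\alpha$ with $\|\alpha\|_\kappa,\|\alpha^{-1}\|_\kappa<\infty$. It is \emph{graded} if, for each $k$, it carries the homogeneous polynomials of degree $k$ onto the homogeneous polynomials of degree $k$.

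\subsection{Background on NC function theory}

We use the following known facts.
\begin{enumerate}
\item[(F1)] Each $f\in H^\infty(\bB_E)$ is holomorphic on every level and has a pointwise convergent expansion $f=\sum_{k\ge0}f_k$, where $f_k$ is a homogeneous polynomial of degree $k$ \cite[Theorem 7.21]{KVV}.
\item[(F2)] Each $f\in H^\infty(\fV)$ is the restriction of a function in $H^\infty(\bB_E)$; see \cite[Corollary 3.4]{BMV} and \cite[Theorem 4.8]{SS1}.
\item[(F3)] $H^\infty(\fV)$ has a canonical predual, for which a bounded net converges weak-$*$ exactly when it converges pointwise \cite[Section 3]{SS2}.
\end{enumerate}
The Ces\`aro means $\sigma_Nf$ of the series in (F1) are polynomials that converge to $f$ pointwise on $\tB_E$. They are averages of the rotations $f(e^{it}\,\cdot)$ against the Fej\'er kernel. Hence
\begin{equation}\label{eq:fejer}
\|\sigma_Nf\|_\fV\le\|f\|_\fV
\end{equation}
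for every homogeneous variety $\fV$, including $\bB_E$ itself, and the same holds for matrices of functions.

\section{The space of finite-dimensional representations}\label{sec:reps}

\subsection{A test for similarity}

A \emph{test sequence} for $E$ is a sequence $(p_k)_{k\ge1}$ in which $p_k$ is a homogeneous polynomial of degree $k$ with $\|p_k\|_{\bB_E}\le1$. By homogeneity,
\begin{equation}\label{eq:decay}
\|p_k(Y)\|\le\|Y\|_E^k\qquad\text{for every tuple }Y.
\end{equation}

\begin{lemma}\label{lem:test}
A tuple $X\in M_n^d$ lies in $\tB_E$ if and only if $p_k(X)\to0$ for every test sequence $(p_k)$.
\end{lemma}

\begin{proof}
Necessity follows from \eqref{eq:decay}. Suppose that $X\notin\tB_E$. Put $T=\sum_jX_j\otimes Q_j$, and for $P\in M_n$ put
\[
D(P)=P\otimes I-T^*(P\otimes I)T.
\]
If $P$ and $D(P)$ were both positive and invertible, we would have $\|P^{1/2}XP^{-1/2}\|_E<1$. So the convex cone $\{D(P):P>0\}$ misses the open cone of positive invertible elements in the selfadjoint part of $M_n\otimes B(\cH)$. By the Hahn--Banach theorem there is a state $\omega$ with $\omega(D(P))\le0$ for all $P>0$, and by continuity for all $P\ge0$.

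The GNS representation of $\omega$ has the form $\mathrm{id}\otimes\pi$ on a space $\bC^n\otimes\cK$. Write its unit cyclic vector as $\xi=\sum_ae_a\otimes\xi_a$, and write $(\mathrm{id}\otimes\pi)(T)\xi=\sum_ae_a\otimes\eta_a$. For $P$ of rank one, the inequality $\omega(D(P))\le0$ says that
\[
\Big\|\sum_a\lambda_a\xi_a\Big\|\le\Big\|\sum_a\lambda_a\eta_a\Big\|\qquad(\lambda\in\bC^n).
\]
Hence there is a contraction $C$ on $\cK$ with $C\eta_a=\xi_a$ for all $a$. The pencil $R(Y)=\sum_jY_j\otimes C\pi(Q_j)$ then satisfies
\[
\|R(Y)\|\le\|Y\|_E\quad\text{for all }Y,\qquad R(X)\xi=\xi.
\]
For $1\le a,b\le n$, expanding $R(Y)^k$ shows that the formula
\[
\langle p_k^{ab}(Y)u,v\rangle=\langle R(Y)^k(u\otimes\xi_b),v\otimes\xi_a\rangle
\]
defines a homogeneous polynomial $p^{ab}_k$ of degree $k$. Each $(p_k^{ab})_k$ is a test sequence. Since
\[
\sum_{a,b}\langle p_k^{ab}(X)e_b,e_a\rangle=\langle R(X)^k\xi,\xi\rangle=1\qquad\text{for all }k,
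\]
one of these $n^2$ sequences does not tend to $0$ at $X$.
\end{proof}

\subsection{Representations of algebras of bounded NC functions}

For $X\in\tV$ let $\Phi_X(f)=f(X)$. This representation of $H^\infty(\fV)$ is completely contractive when $X\in\fV$, so it is completely bounded for every $X\in\tV$.

\begin{theorem}\label{thm:reps}
For every variety $\fV$, the map $X\mapsto\Phi_X$ is a bijection from $\tV(n)$ onto the set of weak-$*$ continuous unital homomorphisms $H^\infty(\fV)\to M_n$.
\end{theorem}

\begin{proof}
Each $\Phi_X$ is weak-$*$ continuous by (F3) and the Krein--\v{S}mulian theorem, and it determines $X=\Phi_X(Z)$. Conversely, let $\Phi$ be a weak-$*$ continuous unital homomorphism, and put $X=\Phi(Z)$. By \eqref{eq:decay}, every test sequence tends to $0$ weak-$*$ in $H^\infty(\fV)$. So $p_k(X)=\Phi(p_k)\to0$, and Lemma \ref{lem:test} gives $X\in\tB_E$. For $f\in H^\infty(\bB_E)$ we now have
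\[
\Phi(f|_\fV)=\lim_N\Phi(\sigma_Nf)=\lim_N(\sigma_Nf)(X)=f(X).
\]
Applied to the functions defining $\fV$, this gives $X\in\tV$. By (F2) it then gives $\Phi=\Phi_X$.
\end{proof}

\subsection{The metrics}

For $X,Y\in\tV(n)$ put
\[
\delta_\kappa(X,Y)=\|\Phi_X-\Phi_Y\|_\kappa,
\]
the norm being computed on $H^\infty(\fV)$. An NC map between similarity envelopes is \emph{$\delta_\kappa$-Lipschitz} if it is Lipschitz on all levels with a common constant.

If $\fV$ is homogeneous, then by (F2) and \eqref{eq:fejer} every element of the unit ball of $M_m(H^\infty(\fV))$ is a pointwise limit on $\tV$ of matrix polynomials in that ball. Consequently
\begin{equation}\label{eq:poly}
\|\Phi_X\|_\kappa\text{ and }\delta_\kappa(X,Y)\text{ may be computed on the polynomials, or on }A(\fV).
\end{equation}

\section{Classification of NC function algebras}\label{sec:class}

\subsection{Maps induce homomorphisms}

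For an NC map $G\colon\tW\to\tV$ and $f\in H^\infty(\fV)$, let $C_Gf=(f\circ G)|_\fW$.

\begin{lemma}\label{lem:lip}
For an NC map $G\colon\tW\to\tV$, the following are equivalent:
\begin{enumerate}
\item $G$ is $\delta_\kappa$-Lipschitz;
\item $c:=\sup_{X\in\fW}\|\Phi_{G(X)}\|_\kappa<\infty$;
\item $C_G$ is a homomorphism $H^\infty(\fV)\to H^\infty(\fW)$ with $\|C_G\|_\kappa<\infty$.
\end{enumerate}
In this case $\|C_G\|_\kappa=c$, the map $C_G$ is weak-$*$ continuous, and $G$ is the restriction of an NC map on $\tB_F$ that is holomorphic on every level.
\end{lemma}

\begin{proof}
The definition of the norms gives (2)$\Leftrightarrow$(3) and $\|C_G\|_\kappa=c$. The identity $\Phi_{G(X)}=\Phi_X\circ C_G$ on $\tW$ gives (3)$\Rightarrow$(1).

Assume (1), with constant $\lambda$, and fix $X_0\in\fW(m)$. For $X\in\fW(n)$, the direct sums $X^{\oplus m}$ and $X_0^{\oplus n}$ lie in $\fW(mn)$, so their distance is at most $2$. Repeating a representation does not change its norm. Hence $\|\Phi_{G(X)}\|_\kappa\le2\lambda+\|\Phi_{G(X_0)}\|_\kappa$, which is (2).

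Finally, $C_G$ preserves bounded pointwise convergence, so it is weak-$*$ continuous by (F3) and the Krein--\v{S}mulian theorem. The coordinates $C_GZ_j$ of $G$ lie in $H^\infty(\fW)$, so they extend holomorphically by (F1) and (F2).
\end{proof}

In particular, a $\delta_\kappa$-bi-Lipschitz NC bijection is automatically biholomorphic.

\subsection{Homomorphisms induce maps}

For $H^\infty$ algebras, Theorem \ref{thm:reps} will supply the map. For the algebras $A(\fV)$ we need one further argument.

\begin{proposition}\label{prop:A}
Let $\fV$ and $\fW$ be homogeneous, and let $\alpha\colon A(\fV)\to A(\fW)$ be a $\kappa$-isomorphism. Then $G=(\alpha(Z_1),\dots,\alpha(Z_d))$ is a $\delta_\kappa$-Lipschitz NC map $\tW\to\tV$, and $\alpha=C_G$ on $A(\fV)$.
\end{proposition}

\begin{proof}
We have $\alpha(p)=p\circ G$ for every polynomial $p$, so the values of $G$ satisfy the polynomial equations of $\fV$. To prove that they lie in $\tB_E$, we use the following observation. Let $X\in\fW$ and $\Delta=\{z\in\bC:\|zX\|_F<1\}$.
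\begin{equation}\label{eq:spread}
\text{If }G(z_0X)\in\bB_E\text{ for some }z_0\in\Delta,\text{ then }G(zX)\in\tB_E\text{ for all }z\in\Delta.
\end{equation}
Indeed, for a test sequence $(p_k)$, the holomorphic functions $z\mapsto p_k(G(zX))=\alpha(p_k)(zX)$ are bounded by $\|\alpha\|$ on $\Delta$. They tend to $0$ near $z_0$ by \eqref{eq:decay}. By Vitali's theorem they tend to $0$ on all of $\Delta$, and Lemma \ref{lem:test} applies.

Now let $\chi=\Phi_0\circ\alpha^{-1}$, where $0\in\fV(1)$, and let $w=\chi(Z)\in\bC^e$. The character $\chi$ is contractive, and linear functionals of norm one on $F$ are completely contractive, so $\|w\|_F\le1$. Also, $w$ satisfies the homogeneous equations of $\fW$. Thus $sw\in\fW(1)$ for $0<s<1$. As $s\uparrow1$, the contractions $\Phi_{sw}$ converge to $\chi$ on polynomials, hence on $A(\fW)$. Therefore $G(sw)\to\chi(\alpha(Z))=0$, and $G(sw)\in\bB_E$ for some $s$.

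By \eqref{eq:spread} with $X=sw$, we get $G(0)\in\tB_E(1)=\bB_E(1)$. Taking direct sums, $G(0)\in\bB_E$ on every level. By \eqref{eq:spread} with $z_0=0$, we get $G(X)\in\tB_E$ for every $X\in\fW$. So $G$ maps $\tW$ into $\tV$.

The identity $\Phi_{G(X)}=\Phi_X\circ\alpha$ holds on polynomials, hence on $A(\fV)$. Thus $\alpha=C_G$ there, and $G$ is $\delta_\kappa$-Lipschitz with constant $\|\alpha\|_\kappa$ by \eqref{eq:poly}.
\end{proof}

\subsection{Classification}

The next theorem is \cite[Corollary 9.4 and Theorem 4.5]{SSSS}. Weak-$*$ continuous linear maps are bounded, so for $\kappa=b$ part (a) covers all weak-$*$ homeomorphic isomorphisms.

\begin{theorem}\label{thm:basic}
Let $\fV\subseteq\bB_E$ and $\fW\subseteq\bB_F$ be varieties.
\begin{enumerate}
\item[(a)] The weak-$*$ homeomorphic $\kappa$-isomorphisms $H^\infty(\fV)\to H^\infty(\fW)$ are exactly the maps $C_G$, where $G\colon\tW\to\tV$ is a $\delta_\kappa$-bi-Lipschitz NC bijection.
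\item[(b)] If $\fV$ and $\fW$ are homogeneous, the $\kappa$-isomorphisms $A(\fV)\to A(\fW)$ are exactly the restrictions of those $C_G$ in (a) for which $G$ has coordinates in $A(\fW)$ and $G^{-1}$ has coordinates in $A(\fV)$.
\end{enumerate}
\end{theorem}

\begin{proof}
By Lemma \ref{lem:lip}, a map $G$ as in (a) gives an isomorphism $C_G$ of the required kind, with inverse $C_{G^{-1}}$. If $G$ has coordinates in $A(\fW)$, then $C_G$ sends polynomials, and hence all of $A(\fV)$, into $A(\fW)$. The same applies to $G^{-1}$.

Conversely, let $\alpha$ be an isomorphism as in (a) or (b), and put $G=\alpha(Z)$. In case (a), Theorem \ref{thm:reps} gives $G(X)\in\tV$ and $\Phi_X\circ\alpha=\Phi_{G(X)}$ for all $X\in\tW$. So $\alpha=C_G$, and $G$ is $\delta_\kappa$-Lipschitz by Lemma \ref{lem:lip}. In case (b), Proposition \ref{prop:A} gives the same conclusions. Likewise $\alpha^{-1}=C_H$ for a $\delta_\kappa$-Lipschitz map $H\colon\tV\to\tW$. Applying $C_HC_G$ and $C_GC_H$ to the coordinate functions shows that $H=G^{-1}$.
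\end{proof}

By \cite[Proposition 4.12]{SS1}, the conditions on the coordinates in (b) say that $G|_\fW$ and $G^{-1}|_\fV$ are uniformly continuous, which is how they are phrased in \cite{SSSS}.

\section{Linearization}\label{sec:linear}

\subsection{From biholomorphisms to origin-fixing biholomorphisms}

By a \emph{truncated cone} we mean the intersection of the open unit ball of a norm on $\bC^d$ with a nonempty set that is closed under multiplication by complex scalars. The first level of a homogeneous variety is an example. A map on a truncated cone is \emph{holomorphic} if near each point it is the restriction of a holomorphic map on an open set. The \emph{rotations} of a truncated cone are the maps $x\mapsto e^{it}x$.

\begin{lemma}\label{lem:origin}
Let $g\colon W\to V$ be a biholomorphism between truncated cones. Then some finite composition of $g$, $g^{-1}$ and rotations of $V$ and $W$ is a biholomorphism $W\to V$ that sends $0$ to $0$.
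\end{lemma}

\begin{proof}
Regard $V$ and $W$ as disjoint. Call any well-defined finite composition of $g$, $g^{-1}$ and rotations a \emph{word}. The inverse of a word is a word. A \emph{flow} on $U\in\{V,W\}$ is a family of words
\[
\varphi^t(x)=h\big(e^{it}h^{-1}(x)\big)\qquad(t\in\bR),
\]
where $h$ is a word with range $U$. Its \emph{velocity} $v_\varphi(x)=\frac{d}{dt}\varphi^t(x)\big|_{t=0}$ is a holomorphic map on $U$. Indeed, it is given locally by $D\hat h(h^{-1}(x))[ih^{-1}(x)]$, where $\hat h$ is a local holomorphic extension of $h$. For $x\in U$ put
\[
T_x=\operatorname{span}_\bC\{v_\varphi(x):\varphi\text{ is a flow on }U\}.
\]

\smallskip
\noindent\emph{Step 1: words preserve $\dim T_x$.}
Conjugation by a word $h$ is a bijection between the flows on its domain and the flows on its range. So the chain rule gives $T_{h(x)}=D\hat h(x)T_x$, and $\dim T_{h(x)}\le\dim T_x$. Applying this to $h^{-1}$ gives equality.

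The conclusion of the lemma is symmetric in $V$ and $W$. We may therefore assume that this dimension is at least as large at the origin of $V$ as at the origin of $W$. From now on we work in $V$. Put
\[
r=\dim T_0,\qquad N=\{x\in V:\dim T_x\le r\},\qquad a=g(0).
\]
Then $N$ contains $0$ and $a$, and it is invariant under the group $\cG$ of words from $V$ to $V$. It suffices to show that $a$ lies in the orbit $O=\cG\cdot0$, for if $h(a)=0$ with $h\in\cG$, then $h\circ g$ is the required word.

\smallskip
\noindent\emph{Step 2: if $x\in N$, then $x\in T_0$, and $zx\in N$ for all $|z|\le1$.}
Consider the family consisting of the vector $x$ and all the vectors $v_\varphi(zx)$. When $|z|=1$ we have $zx\in N$. We also have $x\in T_{zx}$, because the rotation flow has velocity $izx$ at $zx$. So the family has rank at most $r$ when $|z|=1$. Its minors of order $r+1$ are holomorphic in $z$ near the closed unit disc and vanish on the circle, so they vanish on the disc. Thus
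\[
\dim(\bC x+T_{zx})\le r\qquad(|z|\le1).
\]
This gives $zx\in N$. At $z=0$ it gives $x\in T_0$, since $\dim T_0=r$.

\smallskip
\noindent\emph{Step 3: $O$ contains a neighborhood of $0$ in $T_0$.}
Conjugating a flow by the rotation $x\mapsto ix$ multiplies its velocity at $0$ by $i$. Hence the vectors $v_\varphi(0)$ span $T_0$ over $\bR$. Choose flows $\varphi_1,\dots,\varphi_{2r}$ whose velocities at $0$ form a real basis of $T_0$. The smooth map
\[
\bR^{2r}\ni(t_1,\dots,t_{2r})\longmapsto\varphi_1^{t_1}\circ\cdots\circ\varphi_{2r}^{t_{2r}}(0)
\]
takes values in $O\subseteq N\subseteq T_0$, and its partial derivatives at the origin are these basis vectors. By the inverse function theorem, $O\supseteq\{y\in T_0:\|y\|<\varepsilon\}$ for some $\varepsilon>0$.

\smallskip
\noindent\emph{Step 4: $a\in O$.}
The maps $z\mapsto h(za)$, for $h\in\cG$, are holomorphic on a common disc of radius greater than $1$ and take values in the bounded set $V$. By Cauchy's estimates they have a common Lipschitz constant $K$ on $[0,1]$. Choose an integer $m>K/\varepsilon$ and put $a_j=(j/m)a$ for $0\le j\le m$. These points lie in $N$ by Step 2, and $a_0\in O$.

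Suppose that $a_j\in O$ with $j<m$, and choose $h\in\cG$ with $h(a_j)=0$. Then $h(a_{j+1})$ lies in $N\subseteq T_0$ and has norm at most $K/m<\varepsilon$. By Step 3 it lies in $O$, and therefore so does $a_{j+1}$. By induction, $a=a_m\in O$.
\end{proof}

\subsection{Linearization of maps}

\begin{proposition}\label{prop:linear}
Let $\fV$ and $\fW$ be homogeneous, and let $G\colon\tW\to\tV$ be a $\delta_\kappa$-Lipschitz NC map with $G(0)=0$. Then there is a linear map $L\colon F\to E$ such that
\[
LX=\frac{d}{dz}G(zX)\Big|_{z=0}\qquad(X\in\fW),
\]
and $L$ restricts to a $\delta_\kappa$-Lipschitz map $\tW\to\tV$.
\end{proposition}

\begin{proof}
Extend the coordinates of $G$ to $\bB_F$ by (F2), and let $L$ be the degree one term of the extension in (F1). For $X\in\fW$, the function $\psi(z)=z^{-1}G(zX)$ is holomorphic near the closed unit disc, with $\psi(0)=LX$. Let $c=\|C_G\|_\kappa$, and let $p$ be a polynomial, matrix valued if $\kappa=cb$. For $|z|=1$, the polynomial $p(z^{-1}\,\cdot)$ has the same norm on $\fV$ as $p$, so $\|p(\psi(z))\|\le c\|p\|_\fV$. The maximum principle gives
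\begin{equation}\label{eq:L}
\|p(LX)\|\le c\,\|p\|_\fV\qquad(X\in\fW).
\end{equation}

In particular, $LX$ satisfies the equations of $\fV$. Choose $s>1$ with $sX\in\fW$. For a test sequence $(p_k)$, inequality \eqref{eq:L} at $sX$ gives $\|p_k(LX)\|\le cs^{-k}\to0$. So $LX\in\tV$ by Lemma \ref{lem:test}. Since $L$ commutes with similarities, it maps $\tW$ into $\tV$. Finally, \eqref{eq:L} and \eqref{eq:poly} give $\|\Phi_{LX}\|_\kappa\le c$ for $X\in\fW$, and Lemma \ref{lem:lip} applies.
\end{proof}

We arrive at the main theorem, which combines \cite[Theorems 5.4, 5.7 and 9.5]{SSSS}.

\begin{theorem}\label{thm:main}
Let $\fV\subseteq\bB_E$ and $\fW\subseteq\bB_F$ be homogeneous varieties, and let $\kappa\in\{b,cb\}$. The following are equivalent:
\begin{enumerate}
\item there is a $\kappa$-isomorphism $A(\fV)\to A(\fW)$;
\item there is a $\delta_\kappa$-bi-Lipschitz NC bijection (equivalently, biholomorphism) $\tW\to\tV$;
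\item there are linear maps $L\colon F\to E$ and $M\colon E\to F$ that restrict to mutually inverse $\delta_\kappa$-bi-Lipschitz bijections between $\tW$ and $\tV$;
\item there is a graded $\kappa$-isomorphism $A(\fV)\to A(\fW)$;
\item there is a weak-$*$ homeomorphic $\kappa$-isomorphism $H^\infty(\fV)\to H^\infty(\fW)$.
\end{enumerate}
\end{theorem}

\begin{proof}
Theorem \ref{thm:basic} gives (1)$\Rightarrow$(2) and (2)$\Leftrightarrow$(5). It also gives (3)$\Rightarrow$(4), since $C_L$ and $C_M$ preserve homogeneous polynomials and their degrees. The implication (4)$\Rightarrow$(1) is trivial.

It remains to prove (2)$\Rightarrow$(3). Let $G$ be as in (2). By Lemma \ref{lem:lip}, it restricts to a biholomorphism $g\colon\fW(1)\to\fV(1)$ of truncated cones. Take the word given by Lemma \ref{lem:origin}, and form the same word in $G$, $G^{-1}$ and the rotations of $\tV$ and $\tW$. Rotations are NC maps and $\delta_\kappa$-isometries, so the result is again a $\delta_\kappa$-bi-Lipschitz NC bijection $\tW\to\tV$. It fixes the origin on the first level, hence on all levels. We may thus assume that $G(0)=0$.

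Apply Proposition \ref{prop:linear} to $G$ and to $G^{-1}$, obtaining $L$ and $M$. These are the derivatives at $0$ of holomorphic extensions of $G$ and $G^{-1}$. For $X\in\fW$, differentiating $G^{-1}(G(zX))=zX$ at $z=0$ gives $MLX=X$. In the same way $LMY=Y$ for $Y\in\fV$. Both identities pass to the similarity envelopes.
\end{proof}

\section{Rigidity of NC ball algebras}\label{sec:rigid}

We close with \cite[Theorem 7.1 and Corollary 9.6]{SSSS}; see \cite{Tor} for the case of the identity map. The idea of taking tensor powers comes from \cite{SSSS}, where it is expressed through the Haagerup tensor product. Here we carry it out at an explicit point.

\begin{corollary}\label{cor:rigid}
Suppose that there is a $cb$-isomorphism $A(\bB_E)\to A(\bB_F)$, or a weak-$*$ homeomorphic $cb$-isomorphism $H^\infty(\bB_E)\to H^\infty(\bB_F)$. Then $E$ and $F$ are completely isometric.
\end{corollary}

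\begin{proof}
The maps $L$ and $M$ of Theorem \ref{thm:main} are mutually inverse on the scalar balls, hence on $F$ and $E$. By symmetry, it suffices to show that $\|LX\|_E\le1$ for every $X\in\bB_F(n)$. Let $A_1,\dots,A_d\in M_m$ be the compressions of $Q_1,\dots,Q_d$ to a finite-dimensional subspace of $\cH$. The pencil $\ell(Z)=\sum_jZ_j\otimes A_j$ has norm at most $1$ on $\bB_E$.

Fix $k\ge1$, and let a superscript $[i]$ denote action on the $i$th factor of a $k$-fold tensor power. With $\epsilon_{i,l}$ $(0\le i,l\le k)$ the matrix units of $M_{k+1}$, put
\[
Y_j=\sum_{i=1}^k\epsilon_{i-1,i}\otimes X_j^{[i]},\qquad
p(Z)=\Big(\sum_jZ_j\otimes A_j^{[1]}\Big)\cdots\Big(\sum_jZ_j\otimes A_j^{[k]}\Big).
\]
Then $\|p\|_{\bB_E}\le1$, and $\|Y\|_F=\|X\|_F<1$ because $Y$ is a block weighted shift. After reordering the tensor factors, $p(LY)=\epsilon_{0,k}\otimes\ell(LX)^{\otimes k}$. Hence
\[
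\|\ell(LX)\|^k=\|p(LY)\|\le\|C_L\|_{cb}\qquad\text{for all }k,
\]
so $\|\ell(LX)\|\le1$. The supremum over all compressions gives $\|LX\|_E\le1$.
\end{proof}

\end{document}
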